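\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\title{On subquadratic complexity estimates\\ for hyperbolic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We estimate the work needed to compute, within $\varepsilon$ in $L^1$, an entropy solution with small total variation of a strictly hyperbolic $N\times N$ system in one space dimension, with genuinely nonlinear or linearly degenerate fields. The Kolmogorov $\varepsilon$-entropy of the set of solutions has order $1/\varepsilon$, whereas front tracking, like every method that builds a piecewise constant approximation state by state, needs at least $c\,\varepsilon^{-2}$ operations. We construct a deterministic algorithm which needs $O(\varepsilon^{-3/2}|\ln\varepsilon|^5)$ operations, and whose storage exceeds the $\varepsilon$-entropy by only a logarithmic factor. It requires neither Riemann invariants nor a bound on the number of shocks, and it applies to the full Euler equations of gas dynamics.
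\end{abstract}

\section{Introduction}

This paper concerns the cost of solving the Cauchy problem for a system of $N$ conservation laws,
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad u(0,\cdot)=\overline u,\qquad t\ge0,\ x\in\R .
\end{equation}
The flux $f$ is smooth near the origin of $\R^N$ and satisfies the hypothesis of Lax~\cite{Lax57}:
\begin{itemize}
\item[{\bf (H)}] $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$, with dual bases $r_i(u)$, $l_i(u)$ of right and left eigenvectors. For each $i$, the function $\nabla\lambda_i\cdot r_i$ either never vanishes (genuine nonlinearity, GNL) or vanishes identically (linear degeneracy, LD).
\end{itemize}
The main example is the $3\times3$ Euler system of a polytropic gas, near a state with positive density and temperature. The entropy solutions of~\eqref{cl} with small total variation are the trajectories of a semigroup $(S_t)_{t\ge0}$ which is Lipschitz continuous in $L^1$~\cite{BB,B,BLY}. We take right continuous data in the class
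\[
\mathcal L_{[L,\delta]}\doteq\big\{\overline u\ \big|\ \mathrm{Supp}(\overline u)\subset[-L,L],\ \ \text{Tot.Var.}(\overline u)\le\delta\big\}.
\]

Lax~\cite{Lax78} proposed to judge numerical methods against the Kolmogorov $\varepsilon$-entropy of the set of solutions, that is, the number of bits needed to specify a solution within $\varepsilon$. For scalar laws with uniformly convex flux this number has order $1/\varepsilon$, by the results of De Lellis and Golse~\cite{DLG} and of Ancona, Glass and Nguyen~\cite{AGN1}. The latter authors found the same order for general systems with small total variation~\cite{AGN2}. Recently Ancona, Basti and Camilli~\cite{ABC} obtained it for the set of outputs of certain monotone schemes in the scalar case. A motivation for all these estimates is the expectation that the $\varepsilon$-entropy indicates how many operations the computation of a solution requires (see the discussion in~\cite{DN}).

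For scalar laws very efficient methods exist: Lucier's moving mesh method~\cite{Lu} reaches accuracy $\varepsilon$ with $O(\varepsilon^{-1/2})$ nodes. For general systems the known bounds are far from $1/\varepsilon$; see~\cite{B23} for a survey. The Glimm scheme has error $o(\sqrt{\Delta x}\,|\ln\Delta x|)$~\cite{AM,BM}, which gives about $\varepsilon^{-4}$ operations. Front tracking~\cite{B,D,HR} is first order accurate, but $1/\varepsilon$ fronts of one family cross $1/\varepsilon$ fronts of another at $\varepsilon^{-2}$ points. A uniform space-time grid of mesh $\varepsilon$ also has $\varepsilon^{-2}$ cells. When $N\ge3$ these crossings do more than deflect the fronts, since each of them in general creates waves of the other families. To our knowledge, no bound below $\varepsilon^{-2}$ was available for general systems.

We count operations on real numbers in the usual way. An arithmetic operation, a comparison, an integer part, an elementary function, a memory access and a point value $\overline u(x)$ each cost one unit. So does an evaluation of $\lambda_i,r_i,l_i$, of their first derivatives, of a Lax wave curve or of a shock speed. Our main result is the following.

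\begin{theorem}\label{main}
Assume {\bf (H)}. There exists $\delta>0$ such that, for any $L,T>0$, there are a constant $C$ and a deterministic algorithm with the following properties. Given $\overline u\in\mathcal L_{[L,\delta]}$ and $\varepsilon>0$ sufficiently small:
\begin{enumerate}
\item[(i)] it returns a step function $u^\varepsilon$ such that
$\ \|u^\varepsilon-S_T\overline u\|_{L^1(\R)}\le\varepsilon$;
\item[(ii)] it performs at most $C\,\varepsilon^{-3/2}|\ln\varepsilon|^5$ operations, and stores at most $C\,\varepsilon^{-1}|\ln\varepsilon|$ numbers at any moment.
\end{enumerate}
\end{theorem}

Two elementary lower bounds put this estimate in context.

\begin{theorem}\label{lower}
In the setting of Theorem~\ref{main} there exists $c>0$ such that, for $\varepsilon$ sufficiently small, the following hold.
\begin{enumerate}
\item[(i)] Every deterministic algorithm which approximates $S_T$ within $\varepsilon$ on $\mathcal L_{[L,\delta]}$ uses at least $c/\varepsilon$ point values of some datum.
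\item[(ii)] If $N\ge2$, there is $\overline u\in\mathcal L_{[L,\delta]}$ such that every function $v(t,x)$ with $\int_0^T\|v(t,\cdot)-S_t\overline u\|_{L^1}dt\le\varepsilon$ takes at least $c\,\varepsilon^{-2}$ distinct values.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
By Theorem~\ref{lower}-(ii), no method that lists the states of a piecewise constant approximate solution can achieve Theorem~\ref{main}. Our proof does use such an approximate solution, but the algorithm never visits most of its states and interaction points.
\end{remark}

\begin{remark}\rm
The exponent of the complexity of~\eqref{cl} thus lies in $[1,3/2]$. We do not determine its exact value. We do not treat round-off errors, or systems that violate {\bf (H)}.
\end{remark}

The proof of Theorem~\ref{main} has three steps. We describe them up to logarithms, with $h\approx\sqrt\varepsilon$.
\begin{itemize}
\item[1.] Suppose that waves of total strength $\theta\le h$ enter a square of side $s$. We compute the outgoing waves with error about $\theta^3s$, at a cost linear in the number of fronts. In a suitable coordinate each family solves Burgers' equation, and the waves created by all the crossings are given by truncated convolutions.
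\item[2.] A square with $\theta>h$ is divided into four. At most $1/(hs)$ squares of side $s$ are visited, and each contains about $s/\varepsilon$ fronts. Hence each scale costs $1/(h\varepsilon)$ operations and contributes $h^2$ to the error.
\item[3.] A wave crosses at least $1/h$ squares, so we cannot afford to project it on a grid in each of them. The fronts are therefore kept, and new waves are added to existing fronts. A remeshing at the times $nh$ keeps the fronts at distance about $\varepsilon$ from each other, and keeps the rarefaction fronts small on average.
\end{itemize}

The description of weak waves by Burgers equations and convolutions goes back to Majda and Rosales~\cite{MR}. For $L^1$ justifications of weakly nonlinear geometric optics see DiPerna and Majda~\cite{DM}, and Chen, Xiang and Zhang~\cite{CXZ}, who obtain an error $O(\theta^2)$. We also borrow the idea of local refinement in space and time~\cite{BO}, the non-physical fronts of~\cite{B}, a crude form of Liu's wave tracing~\cite{Liu}, and the known divide-and-conquer method for non-rectangular convolutions (see e.g.~\cite{FP}).

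Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:local} analyzes a single square. Section~\ref{sec:apriori} contains the a-priori estimates on the strengths of the fronts and on their distances. Theorems~\ref{main} and~\ref{lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Elementary waves and the algorithm}\label{sec:alg}

\subsection{Wave curves}

After a linear change of $(t,x)$ depending only on $f$, all speeds $\lambda_i(u)$ lie in a compact subset of $]0,1[$. After a dilation and a translation, $T=1$ and $\mathrm{Supp}(\overline u)\subset[2,X-1]$ for some integer $X$. Then $S_1\overline u$ is supported in $[2,X]$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $f$. We write $\sigma^\pm$ for the positive and negative parts of $\sigma$.

Set $\gamma_i\doteq1$ for GNL fields and $\gamma_i\doteq0$ for LD fields, and normalize $r_i$ so that $\nabla\lambda_i\cdot r_i=\gamma_i$. Let $\sigma\mapsto T_i(\sigma)u$ be the $i$-th Lax curve. It is the flow of $r_i$, except when $\gamma_i=1$ and $\sigma<0$. In that case it is the shock curve, which we parametrize by the increment of $\lambda_i$. Thus
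\begin{equation}\label{param}
\lambda_i(T_i(\sigma)u)=\lambda_i(u)+\gamma_i\sigma .
\end{equation}
To this wave we assign the speed
\begin{equation}\label{speed}
\Lambda_i(u,\sigma)=\lambda_i(u)+\gamma_i\sigma/2+b_i(u,\sigma),\qquad |b_i(u,\sigma)|\lesssim\gamma_i(\sigma^-)^2,
\end{equation}
where $\Lambda_i$ is the Rankine--Hugoniot speed for a shock and $b_i=0$ otherwise. Shock and rarefaction curves have a second order contact, and $(\sigma,u)\mapsto T_i(\sigma)u$ has Lipschitz second derivatives~\cite[Chapter~5]{B}. With $B_{ij}\doteq Dr_j\,r_i-Dr_i\,r_j$, Taylor's formula gives
\begin{align}
T_i(\sigma')T_i(\sigma)u-T_i(\sigma+\sigma')u&=O\big(|\sigma\sigma'|(|\sigma|+|\sigma'|)\big),\label{I1}\\
T_j(\sigma')T_i(\sigma)u-T_i(\sigma)T_j(\sigma')u&=\sigma\sigma'B_{ij}(u)+O\big(|\sigma\sigma'|(|\sigma|+|\sigma'|)\big).\label{I2}
\end{align}

The error will be estimated by the standard semigroup formula.

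\begin{lemma}[{\cite[Theorem~2.9 and Lemma~9.1]{B}}]\label{errf}
Let $v$ be constant on each of finitely many polygonal regions covering $[0,1]\times\,]-\infty,X[$. Assume that $v=0$ for $x<0$, that $\sup_t\mathrm{Tot.Var.}(v(t))$ is sufficiently small, and that its non-horizontal lines of discontinuity have speeds in $[0,1]$. Then, in the norm of $L^1(]-\infty,X[)$,
\[
\|v(1)-S_1v(0)\|\lesssim\sum_t\|v(t+)-v(t-)\|+\int_0^1\sum_{\text{\rm jumps of }v(t)}E\ dt .
\]
Here, for a jump $(u^L,u^R)$ with speed $\dot x$, and for any choice of $i$ and of a small $\sigma$, one may take
\begin{equation}\label{E}
E=|u^R-T_i(\sigma)u^L|+|\sigma|\,|\dot x-\Lambda_i(u^L,\sigma)|+\gamma_i(\sigma^+)^2 .
\end{equation}
\end{lemma}

The quantity~\eqref{E} bounds, up to a constant, the distance at unit time between the travelling jump and the solution of the Riemann problem. We may work on a half-line because all speeds are positive. Jumps that travel together may be counted separately, as one sees by moving them slightly apart and passing to the limit in $L^1$.

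\subsection{Lists of waves}

Fix $\delta$ small, and then a sufficiently small negative power $h$ of $2$. Choose $\ell$ so that $s_0\doteq10\ell$ is a power of $2$ and
\begin{equation}\label{scales}
\kappa\doteq\ln(1/h),\qquad h^2\kappa/\delta\le\ell<2h^2\kappa/\delta .
\end{equation}
In particular $h^2\ll\ell\ll h$.

We draw the $t$-axis vertically. A \emph{staircase} is a broken line made of horizontal segments, oriented to the right, and vertical segments, oriented downwards. A \emph{list} is a locally finite sequence of items placed in order along a staircase; several items may occupy the same point. An item is either
\begin{itemize}
\item[-] a \emph{front}, with a family $i$ and a strength $\sigma$ (possibly zero), which acts by $u\mapsto T_i(\sigma)u$; or
\item[-] a \emph{remainder} $\rho\in\R^N\setminus\{0\}$, which acts by $u\mapsto u+\rho$.
\end{itemize}
Its \emph{size} is $|\sigma|$ or $|\rho|$. Starting from $u=0$ on the far left and applying the items in turn, we obtain the \emph{states} of the list, which are stored with it. We shall often use the fact that a composition of items of small total size $\theta$ has differential $\mathrm{Id}+O(\theta)$.

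The initial list lies on $t=0$. At each point $x_m\doteq4m\ell$, $m\in\Z$, it has one front of each family with zero strength, and the remainder $\overline u(x_m)-\overline u(x_{m-1})$.

Let $Q=[t_0,t_0+s[\,\times[x_0,x_0+s[$ be a dyadic square with $s_0\le s\le h$. Its \emph{inflow boundary} is the left side followed by the bottom. Its \emph{outflow boundary} is the top followed by the right side. When the inflow boundary belongs to the current staircase, the items lying in $Q$ form the \emph{inflow list}, and $\theta(Q)$ denotes their total size. To \emph{process} $Q$ is to replace the inflow list by a list on the outflow boundary. There are three cases.
\begin{itemize}
\item[-] If $\theta(Q)\le h$, then $Q$ is a \emph{weak leaf}.
\item[-] If $\theta(Q)>h$ and $s=s_0$, then $Q$ is a \emph{strong leaf}.
\item[-] Otherwise we process the four quarters of $Q$, in the order lower left, lower right, upper left, upper right.
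\end{itemize}
The squares of side $h$ are processed row by row, from left to right, with a remeshing between two rows. We describe and analyze this procedure on the whole line. Far to the left it merely transports fronts of zero strength, and in Subsection~\ref{ss:cost} we shall see that only a bounded region has to be computed.

\subsection{Processing a leaf}

We shall prove in Proposition~\ref{mesh} that the following property always holds when a leaf is reached.
\begin{itemize}
\item[{\bf (M)}] Two consecutive fronts of the same family on the staircase have abscissas that differ by at most $9\ell$, and times that differ by $O(\ell)$.
\end{itemize}
Since $s\ge10\ell$, each item of the inflow list is then within $O(\ell)$ of a front of this list of any given family. Let $u_0$ be the state preceding the inflow list. Inside the leaf, $\lambda_k,r_k,l_k,B_{ij}$ and $\mu_{ij}\doteq\nabla\lambda_i\cdot r_j$ denote values at $u_0$, and we set $y_k\doteq x-\lambda_kt$. Each $y_k$ is an increasing bi-Lipschitz parameter on any staircase.
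\medskip

\noindent{\bf A. Absorption of the remainders.} For each remainder $\rho$ of the inflow list and each $k$, add $l_k\cdot\rho$ to the strength of the nearest $k$-front of this list; then delete $\rho$. Next, as long as a GNL front has strength $\sigma>2h$, replace it by two coincident fronts of strengths $h$ and $\sigma-h$. Recompute the states of the inflow list from $u_0$.

For a front $\alpha$ of the resulting list, let $P_\alpha$ be its position, $\sigma_\alpha$ its strength and $u_\alpha$ the state preceding it. Let $v_\alpha$ be the sum of the strengths of the fronts of its own family that precede it in this list.
\medskip

\noindent{\bf B. Motion of the fronts.} In a weak leaf define
\begin{equation}\label{Y}
V_j(y)\doteq\sum_{\beta\text{ of family }j}\sigma_\beta\big(y-y_j(P_\beta)\big)^+,\qquad
Y_i\doteq y_i-\sum_{j\ne i}\frac{\mu_{ij}}{\lambda_i-\lambda_j}\,V_j(y_j).
\end{equation}
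The map $(t,x)\mapsto(t,Y_i)$ is a piecewise affine bi-Lipschitz homeomorphism. An $i$-front $\alpha$ starts from $P_\alpha$ and moves according to
\begin{equation}\label{motion}
\begin{aligned}
\tfrac{d}{dt}Y_i(t,x_\alpha)&=\gamma_i(v_\alpha+\sigma_\alpha/2)&&\text{in a weak leaf},\\
\dot x_\alpha&=\lambda_i+\gamma_i(v_\alpha+\sigma_\alpha/2)+b_i(u_\alpha,\sigma_\alpha)&&\text{in a strong leaf}.
\end{aligned}
\end{equation}
Fronts of different families cross freely. When a front reaches a strictly slower front of its own family, the two \emph{collide}. They are replaced by one front, which carries the sum of the strengths and inherits $v_\alpha,u_\alpha$ from the left one. The fronts stop on the outflow boundary, and those arriving at the same point keep their previous order.

Two fronts with nonnegative strengths never collide. Hence all moving GNL fronts satisfy
\begin{equation}\label{cap}
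\sigma\le2h .
\end{equation}

\noindent{\bf C. New waves.} For $i>j$, let $\mathcal P_{ij}$ be the set of pairs $(\alpha,\beta)$, formed by an $i$-front and a $j$-front of the list obtained in Step A, such that $\alpha$ precedes $\beta$ but their descendants leave $Q$ in the opposite order. In a strong leaf we do nothing. In a weak leaf, for each $i>j$ and each $k$, write $y_k=a\,y_i+(1-a)\,y_j$ with $a\doteq(\lambda_k-\lambda_j)/(\lambda_i-\lambda_j)$, and compute the Laurent polynomial
\begin{equation}\label{conv}
\sum_mc_mz^m\doteq\sum_{(\alpha,\beta)\in\mathcal P_{ij}}\sigma_\alpha\sigma_\beta\
z^{\lfloor a\,y_i(P_\alpha)/\ell\rfloor+\lfloor(1-a)\,y_j(P_\beta)/\ell\rfloor}.
\end{equation}
Place the remainder $c_m(l_k\cdot B_{ij})\,r_k$ at the point of the outflow boundary where $y_k$ is closest to $m\ell$. Remainders placed at the same point are added together.
\medskip

\noindent{\bf D. Closure.} Compute the states of the new list from $u_0$. Append, at the lower right corner of $Q$, the remainder that restores the state which followed the original inflow list. The states on the rest of the staircase are thus unchanged.

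\subsection{Remeshing}

A \emph{gap} is a pair of consecutive fronts of one family, which we call its \emph{ends}. At each time $nh\in\,]0,1[$, and for each GNL family, we perform the following sweeps from left to right.
\begin{itemize}
\item[(R1)] If the ends of a gap have strengths of opposite signs, reduce both absolute values by the smaller one.
\item[(R2)] In each interval $[4m\ell,4(m+1)\ell[$, consider every maximal run of consecutive fronts whose strengths are nonpositive and not all zero. Replace it by one front, which carries the total strength and lies at the place of the strongest. Then do the same with the intervals shifted by $2\ell$.
\item[(R3)] Divide each gap longer than $8\ell$ into equal parts with length in $[4\ell,8\ell]$, by inserting fronts of zero strength. If the larger of the two strengths at its ends exceeds $\ell$, move half of it to the adjacent new front.
\end{itemize}
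After each operation on a gap or a run, recompute the states on the interval concerned, and insert at its right end the remainder that restores the former state.

The output of the algorithm is the step function given on $[0,X]$ by the states of the list at $t=1$, extended by zero.

\section{Approximate solutions in a leaf}\label{sec:local}

We now fill each leaf $Q$ with a piecewise constant function $u^h$. This function serves only in the analysis.

For $t_0\le t\le t_0+s$, let $\Pi_t$ be the path that descends the left side of $Q$ to the height $t$, crosses $Q$, and descends the right side. A front that has not yet started, or has already stopped, sits on a vertical part of $\Pi_t$. In a weak leaf, whenever an $i$-front of strength $\sigma$ crosses a $j$-front of strength $\sigma'$, with $i>j$, we draw $N$ \emph{secondary waves} from the crossing point to the outflow boundary. The $k$-th one has speed $\lambda_k$ and carries the vector $\sigma\sigma'(l_k\cdot B_{ij})r_k$.

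For $P\in\Pi_t$, apply to $u_0$ the fronts that precede $P$ on $\Pi_t$, and then add the vectors of the secondary waves that precede $P$. Call the result $U_t(P)$, and set
\[
u^h(t,x)\doteq U_t(t,x),\qquad(t,x)\in Q.
\]

Write $\theta=\theta(Q)$, and let $\varrho(Q)$ be the total size of the remainders in the inflow list. Let $\theta_i(Q)$ be the total size of the $i$-fronts after Step A, and $\widehat\theta_i\doteq\sum_{j\ne i}\theta_j$. Set $w(Q)\doteq\theta^3$ for a weak leaf, $w(Q)\doteq0$ for a strong one, and
\[
I(Q)\doteq\sum_{i>j}\sum_{\mathcal P_{ij}}|\sigma_\alpha\sigma_\beta|+\sum_{\text{collisions in }Q}|\sigma\sigma'|\ \lesssim\ \theta^2,
\qquad D(Q)\doteq I(Q)+\varrho(Q)+w(Q).
\]

\begin{lemma}\label{local}
Assume {\bf (M)}, and let $|u_0|+\theta$ be small. Then the following hold.
\begin{enumerate}
\item[(i)] The remainders created in $Q$ have total size $O(I+\theta\varrho+w)$.
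\item[(ii)] The traces of $u^h$ on $\partial Q$ differ from the states of the original inflow list and of the outflow list by $O(D)$ in $L^\infty$, and by $O(\ell(I+\varrho)+ws)$ in $L^1$. The jumps in time of $u^h$ inside $Q$ have total $L^1$ norm $O(\ell I+ws)$.
\item[(iii)] Follow an $i$-front $\alpha$ and its descendants through $Q$. Let $\sigma$ be the current strength and $u^L,u^R$ the adjacent values of $u^h$. Then
\[
|u^R-T_i(\sigma)u^L|\le|\sigma|\,e_\alpha(t),\qquad|\dot x_\alpha-\Lambda_i(u^L,\sigma)|\le e_\alpha(t),
\]
where $\int e_\alpha\,dt\lesssim\theta^2s$ in a weak leaf, and $\int e_\alpha\,dt\lesssim(\widehat\theta_i+I)\,\ell$ in a strong leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Notice that $\theta s\lesssim\ell$ in both kinds of leaves.
\smallskip

\noindent{\bf 1.} Adding $l_k\cdot\rho$ to the strength of a $k$-front changes the subsequent states by $(l_k\cdot\rho)r_k+O(\theta|\rho|)$. Deleting $\rho$ changes them by $-\rho+O(\theta|\rho|)$. Thus the absorption of $\rho$ changes the states by $O(|\rho|)$ on a length $O(\ell)$, and by $O(\theta|\rho|)$ after it. Splitting a positive front has no effect on the states. The trace of $u^h$ on the inflow boundary consists of the states after Step A, so (ii) holds there. The last state has changed by $O(\theta\varrho)$.
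\smallskip

\noindent{\bf 2.} As $t$ increases, the sequence of fronts on $\Pi_t$ changes only at collisions and crossings. Multiple events are resolved into successive binary ones. At an event involving strengths $\sigma,\sigma'$, the values of $U_t$ beyond the event jump. In a strong leaf this jump is $O(|\sigma\sigma'|)$, by~\eqref{I1}--\eqref{I2}. In a weak leaf it is $O(\theta|\sigma\sigma'|)$, because at a crossing the secondary waves add exactly the term $\sigma\sigma'B_{ij}$ which, by~\eqref{I2}, the exchange of the two fronts removes.

The sum of these jumps is therefore $O(I)$ in a strong leaf and $O(\theta^3)$ in a weak one. This proves the last assertion of (ii). It also shows that, up to an error of this size, $U_{t_0+s}$ agrees with the trace of $u^h$ on the outflow boundary, and its last value agrees with the last state after Step A. In a strong leaf $U_{t_0+s}$ gives precisely the states of the outflow list, so (i) and (ii) follow in this case.
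\smallskip

\noindent{\bf 3.} Let $Q$ be weak. By~\eqref{motion} an $i$-front has speed $\lambda_i+O(\theta)$, so that
\begin{equation}\label{straight}
y_i=y_i(P_\alpha)+O(\theta s)\qquad\text{along $\alpha$ and its descendants.}
\end{equation}
By bilinearity, the secondary waves decompose into the vectors $\sigma_\alpha\sigma_\beta(l_k\cdot B_{ij})r_k$, with each pair $(\alpha,\beta)\in\mathcal P_{ij}$ appearing once. By~\eqref{straight}, such a vector travels on a line
\[
y_k=a\,y_i(P_\alpha)+(1-a)\,y_j(P_\beta)+O(\theta s).
\]
Hence Step C places the same vector within $O(\ell)$ of its true exit point. These displacements change $U_{t_0+s}$ by $O(I)$ in $L^\infty$ and by $O(\ell I)$ in $L^1$, and they do not change its last value. Inserting the vectors between the fronts, instead of adding them at the end, costs a further $O(\theta I)=O(\theta^3)$ in $L^\infty$. This completes the proof of (i) and (ii).
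\smallskip

\noindent{\bf 4.} We prove (iii) in a weak leaf. The sum of the secondary vectors is $O(\theta^2)$, whence $|u^R-T_i(\sigma)u^L|\lesssim|\sigma|\theta^2$. For $j\ne i$, let $v_j(t)$ be the sum of the strengths of the $j$-fronts preceding $\alpha$ on $\Pi_t$. Then $u^L=u_0+v_\alpha r_i+\sum_{j\ne i}v_jr_j+O(\theta^2)$, and~\eqref{speed} gives
\[
\Lambda_i(u^L,\sigma)=\lambda_i+\gamma_i(v_\alpha+\sigma/2)+\sum_{j\ne i}\mu_{ij}\,v_j(t)+O(\theta^2).
\]
On the other hand,~\eqref{Y}--\eqref{motion} give
\[
\dot x_\alpha=\lambda_i+\gamma_i(v_\alpha+\sigma/2)+\sum_{j\ne i}\mu_{ij}\,V_j'\big(y_j(t,x_\alpha)\big)+O(\theta^2).
\]
Recall that $y_j$ increases along $\Pi_t$. By~\eqref{straight}, a strength $\sigma_\beta$ is counted in only one of the sums $v_j$, $V_j'$ only when $|y_j(t,x_\alpha)-y_j(P_\beta)|\lesssim\theta s$. By strict hyperbolicity this lasts for a time $O(\theta s)$. Summing over $\beta$ yields $\int|v_j-V_j'|\,dt\lesssim\theta^2s$, as required.

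In a strong leaf $u^R=T_i(\sigma)u^L$. Omitting the fronts of the other families from the composition that defines $u^L$, we obtain a state $u^*=u^L+O(\widehat\theta_i)$. By~\eqref{param} we have $\lambda_i(u^*)=\lambda_i+\gamma_iv_\alpha$, and by~\eqref{I1} we have $u^*=u_\alpha+O(\widehat\theta_i+I)$. Since $b_i$ is Lipschitz continuous, (iii) follows from~\eqref{speed} and~\eqref{motion}.
\end{proof}

\section{A-priori estimates}\label{sec:apriori}

\subsection{The strength of the waves}

The strengths of the fronts change in four ways.
\begin{itemize}
\item[-] \emph{Additions}, in Step A. The amount is $|l_k\cdot\rho|$.
\item[-] \emph{Cancellations} between opposite signs, in collisions and in (R1). The amount is the smaller size.
\item[-] \emph{Mergers} of two nonpositive fronts, in collisions and in (R2). The amount is the smaller size. We view an operation (R2) as successive mergers into the strongest front.
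\item[-] \emph{Splittings} of a positive front, in Step A and in (R3). The amount is the smaller piece.
\end{itemize}
Let $A_{\rm add}$, $A_{\rm can}$, $A_{\rm spl}$ be the total amounts of additions, cancellations and splittings. Let $A_{\rm mer}$ be the total amount of those mergers whose amount is at least $h^4$.

To trace the waves we attach \emph{particles} to the fronts. An addition creates a particle whose mass equals its amount. When fronts are replaced by a single one, it receives all their particles. When a front is split, its particles are divided in the same proportion. Particles are never destroyed, and the size of a front is at most the mass it carries.

As long as the lists have total size $O(\delta)$, a particle of the $i$-th family has speed $\lambda_i(0)+O(\delta)$, apart from jumps of length $O(\ell)$ at the times $nh$. Since $\ell\ll h$, we obtain:
\begin{itemize}
\item[{\bf (T)}] Two particles of different families are at distance $O(\ell)$ only during a time interval of length $O(\ell)$. In particular they cross $O(1)$ times, they meet $O(1)$ common strong leaves, and they are at distance $O(\ell)$ in at most one remeshing.
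\end{itemize}

\begin{lemma}\label{glimm}
If $\delta$ is small enough then, as long as {\bf (M)} holds, all remainders created so far have total size at most $2\delta$, and the particles have total mass $O(\delta)$. Moreover,
\begin{gather}
\sum_{Q\text{\rm\ of side }s}\theta(Q)\lesssim\frac\delta s,\qquad
\sum_{\text{\rm leaves}}D(Q)\lesssim\delta,\qquad
\sum_{\text{\rm strong leaves}}\ \sum_i\theta_i\widehat\theta_i\lesssim\delta^2,\label{sums}\\
A_{\rm add}+A_{\rm can}\lesssim\delta,\qquad A_{\rm spl}+A_{\rm mer}\lesssim\delta\kappa.\label{amounts}
\end{gather}
The first sum runs over all visited squares of side $s$.
\end{lemma}

\begin{proof}
We argue by induction on the operations, an operation being a leaf or a single step of a remeshing. Assume that the remainders created before the current operation have total size at most $2\delta$. All sums below include the current operation.
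\smallskip

\noindent{\bf 1.} Each remainder is absorbed at most once. So $A_{\rm add}$, the total mass and the size of the current list are $O(\delta)$. Only additions increase the total size of the fronts, hence $A_{\rm can}\lesssim\delta$. A particle meets $O(1/s)$ squares of side $s$ and a remainder lies in one, which gives the first bound in~\eqref{sums}. The third follows from {\bf (T)}.

The sum of $|\sigma\sigma'|$ over the cancellations is $O(\delta A_{\rm can})$. A merger increases the quantity $\sum(\sigma^-)^2=O(\delta^2)$ by $2\sigma\sigma'$, and the total decrease of this quantity is $O(\delta(A_{\rm add}+A_{\rm can}))$. Thus the sum of $|\sigma\sigma'|$ over all cancellations and mergers is $O(\delta^2)$. Using {\bf (T)} for the crossings, and recalling~\eqref{scales}, we find
\[
\sum_QI(Q)\lesssim\delta^2,\qquad
\sum_Qw(Q)\lesssim h^2\sum_{s\ge s_0}\frac\delta s\lesssim\frac{\delta h^2}\ell\le\delta^2 .
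\]
This proves the second bound in~\eqref{sums}. By Lemma~\ref{local}-(i), the remainders created in the leaves have total size $O(\delta^2)$.
\smallskip

\noindent{\bf 2.} In a remeshing, each cancellation, merger or splitting moves its amount $q$ over a distance $O(\ell)$. It passes across remainders and fronts of other families, of total size $m$, say. The states on that interval change by $O(q)$. By~\eqref{I1}--\eqref{I2}, the contribution to the new remainder is $O(qm+|\sigma\sigma'|)$, where the last term is absent for a splitting.

In one remeshing each particle takes part in $O(1)$ such moves as part of the front that gives up strength. By {\bf (T)}, the fronts therefore contribute $O(\delta^2)$ to $\sum qm$. So do the remainders, each of which is present in at most one remeshing. Altogether, the total size of the remainders, including the initial ones, is at most $\delta+O(\delta^2)\le2\delta$. This closes the induction.
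\smallskip

\noindent{\bf 3.} The convex function $\psi(p)\doteq p\ln(1+p/h^4)$ is superadditive and satisfies $0\le\psi'\lesssim\kappa$ on $[0,1]$. Moreover,
\[
\psi(p+q)-\psi(p)-\psi(q)\ge q\ln(3/2)\qquad\text{for }p\ge q\ge h^4 .
\]
The sum $\sum\psi(\sigma^+)$ over the GNL fronts increases only at additions, by $O(\delta\kappa)$ in total. Each splitting has amount at least $\ell/2\ge h^4$, and lowers this sum by a fixed multiple of its amount. Hence $A_{\rm spl}\lesssim\delta\kappa$. Likewise $\sum\psi(\sigma^-)=O(\delta\kappa)$ decreases only at additions and cancellations, by $O(\delta\kappa)$ in total, which gives $A_{\rm mer}\lesssim\delta\kappa$.
\end{proof}

\subsection{The distance between fronts}

A gap $\Gamma$ is born at $t=0$, in (R3), or at a splitting in Step A. It dies when its two ends are replaced by one front, or when it is divided in (R3). If one end is united with another front, or is split in Step A, the gap continues with the adjacent descendant as its new end. Thus the ends move like particles, and {\bf (T)} applies to them.

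Let $g(t)$ be the length of $\Gamma$, let $\sigma,\sigma'$ be the strengths of its left and right ends, and put $\nu\doteq\sigma^-+\sigma'^-$. The function $g$ is continuous, except for upward jumps of size $O(\ell)$ in (R2).

\begin{proposition}\label{mesh}
Property {\bf (M)} always holds, so the algorithm is well defined. Every gap of the $i$-th family satisfies $g<9\ell$ between the remeshings, and
\begin{equation}\label{gdot}
\Big|\dot g-\gamma_i\frac{\sigma+\sigma'}2\Big|\lesssim\gamma_i\nu^2+e_\Gamma(t),\qquad\int e_\Gamma\,dt\lesssim\delta\ell,
\end{equation}
the integral being taken over its whole life.
\end{proposition}

\begin{proof}
Assume that {\bf (M)} held for all leaves processed so far. If a point belongs to the processed region, so does every point on its left at the same time. Consider a gap, with ends $\alpha,\beta$, for as long as it lies in this region and $g\le9\ell$ between the remeshings.
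\smallskip

\noindent{\bf 1.} Lemma~\ref{local}-(iii), together with~\eqref{param} and~\eqref{speed}, gives the first inequality in~\eqref{gdot} with
\[
e_\Gamma\doteq e_\alpha+e_\beta+|u^L_\beta-u^R_\alpha| .
\]
An end meets $O(1/s)$ leaves of each side $s$, and there are $O(\kappa)$ possible sides. So the weak leaves contribute $O(h^2\kappa)=O(\delta\ell)$ to $\int(e_\alpha+e_\beta)dt$. The strong leaves met by the ends contribute $O\big(\ell\sum(\widehat\theta_i+I)\big)=O(\delta\ell)$, by {\bf (T)} and~\eqref{sums}.

The term $|u^L_\beta-u^R_\alpha|$ is bounded by the sum of the jumps of $u^h$ inside the gap. These are of three kinds.
\begin{itemize}
\item[-] Fronts of other families. By {\bf (T)} their contribution to the integral is $O(\delta\ell)$.
\item[-] Secondary waves. At any time the gap meets $O(1)$ leaves, so their total size is $O(h^2)$.
\item[-] Jumps across vertical sides of leaves. A leaf $Q$ contributes $O(D(Q))$, by Lemma~\ref{local}-(ii). Since the ends have speeds bounded away from zero, a vertical side stays in the gap for a time $O(\ell)$. By~\eqref{sums} the total is $O(\delta\ell)$.
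\end{itemize}
This proves~\eqref{gdot}.
\smallskip

\noindent{\bf 2.} For an LD family we deduce $g=4\ell+O(\delta\ell)$. For a GNL family, $g\le8\ell$ at birth and after each remeshing. As $\nu$ is small,~\eqref{cap} and~\eqref{gdot} give $\dot g\le2h+O(e_\Gamma)$. Hence
\[
g\le8\ell+2h^2+O(\delta\ell)<9\ell
\]
until the next remeshing. By continuity, the restriction $g\le9\ell$ can be removed.

Finally, let $(t_\alpha,x_\alpha)$ and $(t_\beta,x_\beta)$ be the positions of two consecutive $i$-fronts on the current staircase, so that $t_\beta\le t_\alpha$ and $x_\alpha\le x_\beta$. At time $t_\beta$ the left end of their gap was in $[x_\beta-9\ell,x_\beta]$. Since then it has moved to $x_\alpha$, with speed bounded away from zero. Therefore $x_\beta-x_\alpha\le9\ell$ and $t_\alpha-t_\beta\lesssim\ell$, so {\bf (M)} holds for the next leaf.
\end{proof}

We call a gap \emph{short} at a given time if $g<\ell$. The first estimate below controls the cost, and the second the error.

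\begin{proposition}\label{short}
\begin{enumerate}
\item[(i)] The total number of splittings in Step A is $O(\kappa/h)$. At any time, also just before or just after a remeshing, there are $O(\kappa/h)$ short gaps.
\item[(ii)] The GNL fronts satisfy
\[
\int_0^1\sum_\alpha(\sigma_\alpha^+)^2\,dt\lesssim\delta\ell\kappa .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Only GNL families are concerned. For a gap $\Gamma$, let $\Delta_\Gamma$ be the sum of all the decreases, during its life, of the four quantities $\sigma^\pm,\sigma'^\pm$. We include in $\Delta_\Gamma$ the amount of the cancellation or splitting, if any, in the operation where $\Gamma$ dies. If $\Gamma$ is alive at $t=1$, we include instead the final value of $|\sigma|+|\sigma'|$.

A merger decreases none of the four quantities. Any other change concerns $O(1)$ gaps, and decreases these quantities by at most a multiple of its amount (the splittings of one front in Step A being counted together). By~\eqref{amounts},
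\begin{equation}\label{Delta}
\sum_\Gamma\Delta_\Gamma\lesssim\delta\kappa .
\end{equation}

\noindent{\bf 1.} A splitting in Step A has amount $h$, so by~\eqref{amounts} there are $O(\kappa/h)$ of them. Each creates one gap. Every other gap is born with length at least $4\ell$. Suppose that such a gap is short at time $t$, and let $t^*<t$ be the last time at which $g\ge2\ell$.

We claim that, in each remeshing between $t^*$ and $t$, one has $\nu=0$ after (R1). Otherwise both ends would then be nonpositive and not both zero, and this would remain true during (R2). A gap can only grow in (R2), and its final length is less than $2\ell$. So in one of the two passes it would lie in a single interval, and it would die. This proves the claim.

Between two remeshings, $\nu$ is therefore at most its total decrease up to the end of the next sweep (R1). On the last interval it is at most $\nu(t)$ plus its total decrease up to time $t$. By~\eqref{gdot},
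\[
\ell\le g(t^*)-g(t)\lesssim\int_{t^*}^t\nu\,dt'+\delta\ell\le h\big(\nu(t)+\Delta_\Gamma\big)+\delta\ell .
\]
For $\delta$ small this gives $\nu(t)+\Delta_\Gamma\gtrsim\ell/h\ge h$. Summing over the gaps that are short at time $t$, and using~\eqref{Delta}, we obtain (i).
\smallskip

\noindent{\bf 2.} For each gap set
\[
\chi\doteq\min\{\sigma^+,\sigma'^-\}+\min\{\sigma^-,\sigma'^+\},\qquad
\omega\doteq(\sigma+\sigma'-2\ell)^+=(\sigma^++\sigma'^+-\chi-2\ell)^+ .
\]
We follow these quantities during the life of $\Gamma$. If $\Gamma$ dies in a remeshing, we stop just after the sweep (R1) of that remeshing.

When $\omega>0$ we have $\nu\le2h$, by~\eqref{cap}. Since $h^2\ll\ell$, the two ends cannot then collide, by~\eqref{motion}, and~\eqref{gdot} yields
\begin{equation}\label{grow}
\dot g\ge\omega/2-O(e_\Gamma).
\end{equation}

The final values of $\chi$ and $\omega$ are $O(\Delta_\Gamma)$. This is clear for a gap alive at $t=1$. At a collision, $\omega=0$ and $\chi$ is the amount cancelled. If $\Gamma$ dies in (R2), both vanish. If it dies in (R3), then $\chi=0$, and at the division either both strengths are at most $\ell$ or half of the larger one is split off.

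Now $\chi$ is a nondecreasing Lipschitz function of $\sigma^\pm,\sigma'^\pm$. Its total decrease is thus $O(\Delta_\Gamma)$, and by the bound on its final value so is its total increase. The second expression for $\omega$ then shows that the total decrease of $\omega$ is $O(\Delta_\Gamma)$. Hence
\[
\sup\omega+\text{Tot.Var.}(\omega)\lesssim\Delta_\Gamma .
\]
Multiply~\eqref{grow} by $\omega$ and integrate by parts. Since $g=O(\ell)$ and $g$ jumps only upwards, we get
\[
\int\omega^2\,dt\lesssim\ell\,\big(\sup\omega+\text{Tot.Var.}(\omega)\big)\lesssim\ell\,\Delta_\Gamma .
\]
Moreover $\chi\le2h$, and $\chi$ vanishes after each sweep (R1). As in Step 1 this gives $\int\chi\,dt\lesssim h\Delta_\Gamma$, whence $\int\chi^2dt\lesssim h^2\Delta_\Gamma\le\ell\Delta_\Gamma$.

Finally $\sigma^+\le\omega+\chi+2\ell$, so that $(\sigma^+)^2\lesssim\omega^2+\chi^2+\ell\sigma^+$. Every front is the left end of a gap. Summing over the gaps and using~\eqref{Delta}, we obtain (ii).
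\end{proof}

\section{Upper complexity estimates}\label{sec:upper}

\subsection{The error}

\begin{proposition}\label{error}
The output of the algorithm differs from $S_1\overline u$ by $O(h^2\kappa^2+Xh^3)$ in $L^1(\R)$.
\end{proposition}

\begin{proof}
A square of side $h$ sends no information to its left, and a remeshing sends information to the left over a distance $O(\ell)<h$. So information moves to the left by at most one square per row, and $u^h=0$ for $x<0$.

We give $u^h$ the values of the lists at $t=0$ and $t=1$; in particular $\|u^h(0)-\overline u\|_{L^1}\le4\delta\ell$. By Lemmas~\ref{local} and~\ref{glimm}, the total variation of $u^h(t)$ is $O(\delta)$. We can thus apply Lemma~\ref{errf}. Observe that~\eqref{sums} gives
\[
\sum_{\text{leaves}}w(Q)\,s\le h^2\sum_s s\sum_{Q\text{ of side }s}\theta(Q)\lesssim\delta h^2\kappa\le\delta^2\ell .
\]
The contributions to the error are the following.
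\begin{itemize}
\item[-] The jumps in time inside the leaves, and the jumps across their sides (with $\sigma=0$ in~\eqref{E} on vertical sides). By Lemma~\ref{local}-(ii) and~\eqref{sums} they give $O\big(\sum(\ell D+ws)\big)=O(\delta\ell)$, apart from the changes due to remeshing.
\item[-] The secondary waves. One that carries the vector $c\,r_k$ has $E\lesssim|c|\theta$. Together they give $O(\sum ws)$.
\item[-] The fronts. By Lemma~\ref{local}-(iii) and~\eqref{sums}, the first two terms of~\eqref{E} give at most a multiple of
\[
\sum_{\text{weak}}ws+\ell\sum_{\text{strong}}\sum_i\theta_i(\widehat\theta_i+I)\lesssim\delta^2\ell .
\]
The last term gives $O(\delta\ell\kappa)$, by Proposition~\ref{short}-(ii).
\item[-] The remeshings. Moving an amount $q$ changes the states by $O(q\ell)$ in $L^1$. By~\eqref{amounts} the total is $O(\delta\ell\kappa)$, except for the mergers of amount less than $h^4$. By Proposition~\ref{short}-(i), each remeshing has $O(X/\ell)$ of these in $[0,X+1]$, so they give $O(Xh^3)$.
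\end{itemize}
Since $\delta\ell\kappa\lesssim h^2\kappa^2$, and $S_1\overline u$ vanishes outside $[0,X]$, the proof is complete.
\end{proof}

\subsection{The number of operations}\label{ss:cost}

\begin{lemma}\label{fft}
Let $(p_\alpha)$, $(q_\beta)$ be monotone sequences of integers, whose lengths and oscillations are at most $n$, with $n\ge2$. Let $\alpha\mapsto m(\alpha)$ be nondecreasing. Then the coefficients of
\[
\sum_\alpha\sum_{\beta\le m(\alpha)}\sigma_\alpha\sigma'_\beta\,z^{p_\alpha+q_\beta}
\]
can be computed with $O(n\ln^2n)$ operations and $O(n)$ storage.
\end{lemma}

\begin{proof}
Let $\alpha^*$ be the middle index. The pairs with $\alpha\ge\alpha^*$ and $\beta\le m(\alpha^*)$ give a product of two Laurent polynomials, which we compute by the fast Fourier transform. The other pairs form two problems of the same kind, on the ranges $\{\alpha<\alpha^*,\ \beta\le m(\alpha^*)\}$ and $\{\alpha>\alpha^*,\ \beta>m(\alpha^*)\}$.

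At each of the $O(\ln n)$ levels of this recursion, the ranges of $\alpha$ are disjoint intervals, and so are those of $\beta$. By monotonicity, the corresponding oscillations of $p$ and $q$ add up to $O(n)$. Hence each level costs $O(n\ln n)$.
\end{proof}

\begin{proposition}\label{cost}
The output can be computed with $O\big(X\kappa^3/(h\ell)\big)$ operations and $O(X/\ell)$ storage.
\end{proposition}

\begin{proof}
{\bf 1.} Information moves to the left by at most one square per row. In the row that starts at time $nh$ it therefore suffices to process the squares contained in $\{0\le x\le X+1-nh\}$. The fronts entering through $x=0$ are known, since they have zero strength and speeds $\lambda_i(0)$.

By Proposition~\ref{short}-(i), the current list has $O(X/\ell)$ fronts in this region. A leaf places $O(1)$ remainders on each portion of length $\ell$ of its boundary, and a remeshing creates $O(1)$ remainders per gap. So the list has $O(X/\ell)$ items. Each sweep of a remeshing visits an item $O(1)$ times, and all the remeshings together cost $O(X/(h\ell))$.
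\smallskip

\noindent{\bf 2.} For a visited square $Q$ of side $s$, let $n(Q)$ be the sum of $s/\ell$, of the number of items in its inflow list and, for a leaf, of the number of its splittings. We have $\ln n(Q)\lesssim\kappa$. Apart from the recursive calls, a square that is not a leaf costs $O(n(Q))$. So do Steps A and D.

In Step B the $i$-fronts follow straight lines in the coordinates $(t,Y_i)$, or $(t,x)$ in a strong leaf. Once partial sums are tabulated, $Y_i$ is evaluated by binary search. Its restriction to the outflow boundary is piecewise affine with $O(n(Q))$ pieces. Since $Y_i-ct$ increases along this boundary for small $c$, the exit point of a line is also found by binary search. There are at most $n(Q)$ collisions, which we treat in the order of time with a priority queue of adjacent pairs. Crossings are never computed. Step B, including the sorting of the exit points, costs $O(n(Q)\kappa)$.

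In Step C, number the $i$-fronts and the $j$-fronts in their order. Then $\beta$ precedes $\alpha$ on the inflow boundary if and only if $\beta\le m(\alpha)$, and on the outflow boundary if and only if $\beta\le m'(\alpha)$, for two nondecreasing functions $m\le m'$. So~\eqref{conv} is the difference of two sums as in Lemma~\ref{fft}, whose exponents are monotone with oscillation $O(s/\ell)$. In all, $Q$ costs $O(n(Q)\kappa^2)$ operations and $O(n(Q))$ storage.
\smallskip

\noindent{\bf 3.} We visit $O(X/h^2)$ squares of side $h$. A visited square of side $s<h$ has a parent with $\theta>h$, so by~\eqref{sums} there are $O(1/(hs))$ of them.

The speeds lie in $]0,1[$. Hence the number of fronts entering $Q$ is at most the number of fronts in $[x_0-s,x_0+s]$ at time $t_0$, plus the number of splittings in Step A that occur in this interval during $[t_0,t_0+s[$. Counting the remainders as in Step 1, we get
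\[
n(Q)\lesssim s/\ell+n'(Q).
\]
Here $n'(Q)$ counts those splittings, and the short gaps that meet $[x_0-3s,x_0+3s]$ at time $t_0$ (both before and after the remeshing, if there is one). By Proposition~\ref{short}-(i), the sum of $n'(Q)$ over each of the $1/s$ rows of squares of side $s$ is $O(\kappa/h)$. Therefore, summing over the dyadic sides,
\[
\sum_Qn(Q)\lesssim\sum_{s_0\le s\le h}\Big(\frac X{hs}\cdot\frac s\ell+\frac1s\cdot\frac\kappa h\Big)\lesssim\frac{X\kappa}{h\ell}.
\]
Together with Step 2, this proves the proposition.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}

Fix $\delta$ as in Sections~\ref{sec:apriori} and~\ref{sec:upper}; it depends only on $f$. Let $h$ be the largest power of $2$ not exceeding $c\sqrt\varepsilon/|\ln\varepsilon|$, where $c>0$ depends on $f,L,T$. Then $\kappa$ is comparable to $|\ln\varepsilon|$. For $c$ small, Proposition~\ref{error} gives (i) in the original variables. By~\eqref{scales} and Proposition~\ref{cost}, the number of operations and the storage are at most
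\[
C\,\frac{\kappa^2}{h^3}\le C'\,\frac{|\ln\varepsilon|^5}{\varepsilon^{3/2}}
\qquad\text{and}\qquad
\frac C{h^2\kappa}\le C'\,\frac{|\ln\varepsilon|}\varepsilon ,
\]
respectively. This proves (ii). \qed

\section{Lower complexity estimates}\label{sec:lower}

\noindent{\it Proof of Theorem~\ref{lower}-(i).}
Suppose that, on the datum $\overline u=0$, the algorithm uses the values at a set $Z$ of $n$ points. For $b>0$ define
\[
\beta(x)\doteq b\cdot\mathrm{dist}\big(x,\ Z\cup\{|x|\ge L\}\big),\qquad\text{so that}\qquad\|\beta\|_{L^1}\ge\frac{bL^2}{n+1}.
\]
Let $R_1$ be the integral curve of $r_1$ through the origin. For $b$ small, independently of $Z$, the datum $R_1\circ\beta$ belongs to $\mathcal L_{[L,\delta]}$. It generates a Lipschitz simple wave on $[0,T]$, which is constant along the lines $x=y+t\,\lambda_1(R_1(\beta(y)))$, with $\partial x/\partial y\ge1/2$ (see~\cite[Section~2.1]{AGN2}). Hence $\|S_T(R_1\circ\beta)\|_{L^1}\ge c'/(n+1)$ for some $c'>0$. The algorithm gives the same output for this datum and for $0$. Therefore $2\varepsilon\ge c'/(n+1)$. \qed
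\medskip

\noindent{\it Proof of Theorem~\ref{lower}-(ii).}
Choose a smooth $\overline u\in\mathcal L_{[L,\delta]}$ with $\overline u(0)=0$ and $\overline u'(0)=r_1(0)+r_2(0)$. The solution $u$ is smooth for small times. At the origin, the vectors $u_x=r_1+r_2$ and $u_t=-\lambda_1r_1-\lambda_2r_2$ are linearly independent. So $u$ is bi-Lipschitz on some disc $B\subset\,]0,T[\,\times\R$. The subset of $B$ where $u$ lies within $d$ of a given vector then has area at most $Cd^2$.

If $v$ takes $M$ values, choose $d$ so that $CMd^2=|B|/2$. Then $|v-u|\ge d$ on at least half of $B$. Hence $\varepsilon\ge d\,|B|/2\ge c'M^{-1/2}$. \qed

\end{document}
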